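# Pivotal Fixed-$b$ Asymptotics for Balanced and Unbalanced Panels with Two-Way Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Vogelsang (2024) derived the fixed-$b$ limit of the two-way cluster robust variance estimator of Chiang, Hansen and Sasaki (2024). They left three problems open: dependence in the idiosyncratic component, unbalanced panels, and the construction of a variance estimator with a pivotal limit. First, we extend their theorem to panels with entry and exit, serially dependent idiosyncratic shocks, general kernels and any relative growth of the sample sizes, under weaker moment conditions. Second, we construct positive semi-definite variance estimators whose Wald statistics have pivotal limits. These estimators use the order in which the units are listed, so we then ask whether an exact $t$-test can avoid it. When the time component is estimated from $K$ contrasts and $K$ exceeds an absolute constant, a continuous critical value function with exact asymptotic level $\alpha$ exists if and only if $t_{K,\alpha/2}^2\le K$. At the 5% level it exists for every $K\ge16$ and for no $K\le5$.

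## 1. Introduction

Standard errors in a panel regression must often account for dependence within units and for common shocks that persist over time. Chiang, Hansen and Sasaki (2024) proposed a variance estimator for this setting (CHS, hereafter). It depends on a bandwidth, whose effect on tests is captured by the fixed-$b$ approach of Kiefer and Vogelsang (2005).

Chen and Vogelsang (2024; CV, hereafter) obtained the fixed-$b$ limit of the CHS estimator. Their Theorem 2 assumes a balanced panel, the Bartlett kernel, i.i.d. idiosyncratic shocks, a mixing rate, more than eight moments, and a finite limit of $N/T$. The limit depends on the relative size of the unit and time components, so CV simulate critical values with plug-in estimates.

We obtain three results. Theorem 1 relaxes each of the assumptions just listed. Theorem 2 gives variance estimators with pivotal limits, in balanced and in unbalanced panels. Theorem 3 concerns tests that are neither randomized nor affected by relabeling the units. It finds a threshold that determines when their critical value can be adjusted to give exact asymptotic size.

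Related work has concentrated on degenerate components; see Menzel (2021), Davezies, D'Haultfœuille and Guyonvarch (2025), and Hounyo, Lin, Song and Wang (2026). The bootstrap of Hounyo and Lin (2026) allows serially dependent time effects, unrestricted $N/T$ and missing cells. It keeps the idiosyncratic shocks i.i.d. and uses a bandwidth that is small relative to $T$. None of these papers gives fixed-$b$ limits. Rho and Vogelsang (2019) give fixed-$b$ results for a single time series with missing data.

Several ideas used below are borrowed. Variance estimators based on $K$ orthonormal contrasts are studied by Phillips (2005), Müller (2007) and Sun (2013). Sun and Wang (2022) adapt such a basis to the design. Adding independent contrasts to eliminate a variance ratio is the device of Scheffé (1943) for the Behrens–Fisher problem. Critical values that depend on an estimated variance share go back to Welch (1947). With two unknown variances, Linnik (1964) showed that no sufficiently regular such function is exact, and our nonexistence proof follows his use of analytic continuation. In the panel problem one variance is known in the limit, and this changes the answer.

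Section 2 defines the estimators and Section 3 gives their limits. Section 4 treats inference, and Section 5 concludes. Proofs are in the Appendix.

## 2. Two-Way Robust Variance Estimators with General Weights

The model is
$$y_{it}=x_{it}'\beta+u_{it},\qquad i=1,\dots,N,\quad t=1,\dots,T,$$
where $x_{it}$ is $k\times1$. Let $d_{it}\in\{0,1\}$ indicate that cell $(i,t)$ is observed, and let $\hat\beta$ be the pooled OLS estimator on the observed cells. Put
$$\hat Q=\frac1{NT}\sum_{i,t}d_{it}x_{it}x_{it}',\qquad \hat v_{it}=d_{it}x_{it}(y_{it}-x_{it}'\hat\beta),\qquad r_t=\frac{t-1/2}{T}.$$
Given a weight function $\omega$, we use the decomposition $\hat\Omega_{\rm CHS}=\hat\Omega_{\rm A}+\hat\Omega_{\rm DK}-\hat\Omega_{\rm NW}$ found by CV, where
$$\hat\Omega_{\rm A}=\frac{\sum_{i,t,s}\hat v_{it}\hat v_{is}'}{N^2T^2},\quad
\hat\Omega_{\rm DK}=\frac{\sum_{i,j,t,s}\omega(r_t,r_s)\hat v_{it}\hat v_{js}'}{N^2T^2},\quad
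\hat\Omega_{\rm NW}=\frac{\sum_{i,t,s}\omega(r_t,r_s)\hat v_{it}\hat v_{is}'}{N^2T^2}.$$

For a function $\phi$ on $[0,1]$, let $\|\phi\|_V$ be its supremum norm plus its total variation. Throughout, $\omega$ has the form
$$\omega(r,s)=\int\phi_\lambda(r)\phi_\lambda(s)\,F(d\lambda),\qquad\int\|\phi_\lambda\|_V^2\,F(d\lambda)<\infty,$$
with $\phi_\lambda(r)$ jointly measurable and $F$ a finite Borel measure on $\mathbb R$. This class contains the following weights.

- The Bartlett kernel with bandwidth $bT$. Take $\phi_\lambda=1_{(\lambda,\lambda+b]}$ and $F(d\lambda)=d\lambda/b$ on $[-b,1]$.
- Every twice continuously differentiable positive semi-definite kernel, such as the Parzen and quadratic spectral kernels. Take $\phi_\lambda(r)=\cos(\lambda r/b)+\sin(\lambda r/b)$ and let $F$ be the spectral measure.
- Series estimators, for which $F$ has finitely many atoms.

## 3. Fixed-$b$ Asymptotic Results

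As in CHS, write $v_{it}=x_{it}u_{it}=a_i+g_t+e_{it}$, where $a_i={\rm E}(v_{it}\mid\alpha_i)$ and $g_t={\rm E}(v_{it}\mid\gamma_t)$. Let $W_k$ be a $k$-dimensional standard Wiener process.

**Assumption 1.** (i) $(x_{it}',u_{it})'=f(\alpha_i,\gamma_t,\varepsilon_{it})$ for a measurable $f$. The pairs $(\alpha_i,\{\varepsilon_{it}\}_t)$ are i.i.d. across $i$ and independent of $\{\gamma_t\}$. Given $\alpha_i$, the process $\{(\gamma_t,\varepsilon_{it})\}_t$ is strictly stationary and ergodic. (ii) ${\rm E}v_{it}=0$, ${\rm E}\|v_{it}\|^2<\infty$, ${\rm E}\|x_{it}\|^4<\infty$, and $Q={\rm E}x_{it}x_{it}'$ is nonsingular. (iii) $T^{-1/2}\sum_{t\le rT}g_t\Rightarrow\Lambda_gW_k(r)$.

**Assumption 2.** $d_{it}=d_i(r_t)$, where each $d_i$ is the indicator of a nonrandom union of at most $J$ intervals. For all $r$ and $s$, $N^{-1}\sum_id_i(r)d_i(s)\to\Gamma(r,s)$. With $p(r)=\Gamma(r,r)$, we have $\bar p=\int_0^1p>0$.

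Assumption 1 is implied by Assumption 3 of CV, who verify part (iii) in their proof. It places no rate on the serial dependence of $\varepsilon_{it}$, which may have long memory. Assumption 2 allows entry, exit and re-entry, and no unit needs to be observed throughout. Random spells independent of the data are handled by conditioning on them.

Let $L=\min(N,T)\to\infty$. Passing to a subsequence if necessary, suppose $L/N\to c_a$ and $L/T\to c_g$. Either limit may be zero. Put $A=c_a{\rm E}a_ia_i'$ and $G=c_g\Lambda_g\Lambda_g'$. Let $X(\phi)$ be the centered Gaussian process with
$${\rm E}X(\phi)X(\psi)'=A\iint\phi(r)\psi(s)\Gamma(r,s)\,dr\,ds+G\int\phi\psi p^2 .$$
Write $\Omega={\rm Var}\,X(1)$ and $\tilde\phi=\phi-\bar p^{-1}\int\phi p$.

**Theorem 1.** *Under Assumptions 1 and 2, the following limits hold jointly:*
$$\sqrt L(\hat\beta-\beta)\Rightarrow(\bar pQ)^{-1}X(1),\qquad L\hat\Omega_{\rm A}\overset p\to A\iint\Gamma,\qquad L\hat\Omega_{\rm NW}\overset p\to A\iint\omega\Gamma,$$
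$$L\hat\Omega_{\rm CHS}\Rightarrow A\iint(1-\omega)\Gamma+\int X(\tilde\phi_\lambda)X(\tilde\phi_\lambda)'\,F(d\lambda).\tag{3.1}$$

In a balanced panel $\Gamma=1$, and (3.1) becomes
$$\Big(1-\iint\omega\Big)A+G^{1/2}P_kG^{1/2},\qquad P_k=\int\Big(\int\tilde\phi_\lambda\,dW_k\Big)\Big(\int\tilde\phi_\lambda\,dW_k\Big)'F(d\lambda).$$
For the Bartlett kernel, $1-\iint\omega=1-b+b^2/3$ and $P_k$ is the Kiefer–Vogelsang matrix. This recovers Theorem 2 of CV.

Entry and exit change the form of the limit. The composition of the cross-section moves over time, so the unit effects no longer cancel from $\hat\Omega_{\rm DK}$. The limit can then be random even when there are no time effects.

## 4. Inference

Consider $H_0:R\beta=R\beta_0$, where $R$ is $q\times k$. For an estimator $\hat\Omega_\bullet$ define
$$\mathcal W_\bullet=(\hat\beta-\beta_0)'R'\big(R\hat Q^{-1}\hat\Omega_\bullet\hat Q^{-1}R'\big)^{-1}R(\hat\beta-\beta_0).$$
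In this section we assume that $V=RQ^{-1}\Omega Q^{-1}R'$ is nonsingular.

### 4.1 Variance Estimators with Pivotal Limits

Recombining the three parts of the CHS estimator cannot give a pivotal limit. Take a balanced panel with $k=1$, and any continuous function of the three parts that is homogeneous of degree one. Its limit is constant when $G=0$ and proportional to $P_1$ when $A=0$. We therefore make the unit component fluctuate in the same way as the time component.

For an array $\psi$, write $\hat v[\psi_{it}]=(NT)^{-1}\sum_{i,t}\psi_{it}\hat v_{it}$. In a balanced panel define
$$\hat\Omega_{\rm P}=\int\hat v[\phi_\lambda(r_t)+\phi_\lambda(i/N)]\;\hat v[\phi_\lambda(r_t)+\phi_\lambda(i/N)]'\,F(d\lambda).$$
No integration is needed to compute this. It equals $\hat\Omega_{\rm DK}$ with the weight on $\hat v_{it}\hat v_{js}'$ replaced by
$$\omega(r_t,r_s)+\omega(i/N,j/N)+\omega(i/N,r_s)+\omega(r_t,j/N).$$

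In an unbalanced panel, we first remove the unit effects from the time contrasts. Fix $K$ and let $\mathcal F$ be the span of $\varphi_j(r)=\sqrt2\cos(j\pi r)$, $j=1,\dots,K+1$. For $f\in\mathcal F$, let $\bar f_i$ be the mean of $f(r_t)$ over the dates at which unit $i$ is observed, or zero if there are none. Put
$$m_t(f)=\frac1N\sum_id_{it}\{f(r_t)-\bar f_i\},\qquad\bar d_t=\frac1N\sum_id_{it}.$$
By Gram–Schmidt, choose $f_1,\dots,f_K\in\mathcal F$ such that
$$\sum_tm_t(f_j)\bar d_t=0,\qquad\sum_tm_t(f_j)m_t(f_l)=1\{j=l\}\sum_t\bar d_t^{\,2}.\tag{4.1}$$
The proof shows that this is possible for large $N$ and $T$. In a balanced panel one can take $f_j=\varphi_j$. Define
$$\hat\xi_j=\hat v[f_j(r_t)-\bar f_{j,i}],\qquad\hat\zeta_j=\hat v[\varphi_j(i/N)],\qquad\hat\Omega_{\rm U}=\frac1K\sum_{j=1}^K(\hat\xi_j+\hat\zeta_j)(\hat\xi_j+\hat\zeta_j)'.$$

**Theorem 2.** *Suppose Assumptions 1 and 2 and $H_0$ hold.*

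*(i) If the panel is balanced and $P_q$ is almost surely nonsingular, then $\mathcal W_{\rm P}\Rightarrow W_q(1)'P_q^{-1}W_q(1)$.*

*(ii) If $K\ge q$, then $\frac{K-q+1}{qK}\,\mathcal W_{\rm U}\Rightarrow F_{q,K-q+1}$, whether or not the panel is balanced.*

The first limit is that of Kiefer and Vogelsang (2005), so their critical values apply. Neither limit involves $c_a$ or $c_g$. If ${\rm E}a_ia_i'$ and $\Lambda_g\Lambda_g'$ are both nonsingular, the conclusions therefore hold along every sequence with $N,T\to\infty$.

### 4.2 Exact Critical Values That Do Not Depend on Unit Labels

The statistics of Theorem 2 change when the units are reordered. They also add noise to a variance component that $\hat\Omega_{\rm A}$ estimates consistently. We now ask whether exact size can be obtained without these two costs.

Let $q=1$, and let $\hat t$ be the $t$-statistic based on
$$\hat\Omega_{\rm A}+\frac1K\sum_{j=1}^K\hat\xi_j\hat\xi_j'.$$
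In a balanced panel this is CV's DKA estimator with cosine weights. Let $\hat\rho\in[0,1]$ be the share of the squared standard error that comes from the second term. Neither $\hat t$ nor $\hat\rho$ uses the order of the units. Under $H_0$, the proof of Theorem 2 gives
$$(\hat t,\hat\rho)\Rightarrow\left(\frac{Z}{\sqrt{1-\rho+\rho U}},\ \frac{\rho U}{1-\rho+\rho U}\right).\tag{4.2}$$
Here $Z\sim N(0,1)$ and $U\sim\chi_K^2/K$ are independent, and $\rho$ is the unknown share of $V$ due to time effects.

Call a continuous function ${\rm cv}:[0,1]\to(0,\infty)$ *exact* if, under the limit (4.2), the event $|\hat t|>{\rm cv}(\hat\rho)$ has probability $\alpha$ for every $\rho\in[0,1]$. Let $z_{\alpha/2}$ and $t_{K,\alpha/2}$ be the usual two-sided normal and Student critical values.

**Theorem 3.** *Let $K\ge1$ and $\alpha\in(0,1)$.*

*(i) There is at most one exact function. It satisfies ${\rm cv}(0)=z_{\alpha/2}$ and ${\rm cv}(1)=t_{K,\alpha/2}$.*

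*(ii) If $t_{K,\alpha/2}^2>K$, there is no exact function.*

*(iii) If $K\ge\max(16,\,4z_{\alpha/2}^2)$, an exact function exists.*

*(iv) There is an absolute constant $K_0$ such that, for all $K\ge K_0$ and all $\alpha$, an exact function exists if and only if $t_{K,\alpha/2}^2\le K$.*

At the 5% level, (ii) covers $K\le5$ and (iii) covers $K\ge16$. When unit effects dominate, (i) shows that the exact test is asymptotically equivalent to the test that knows the variance. The function ${\rm cv}$ depends only on $(K,\alpha)$ and is obtained from the differential equation (A.4).

## 5. Conclusion

### 5.1 Summary

Fixed-$b$ theory for two-way clustering extends to unbalanced panels with serially dependent idiosyncratic shocks. The nuisance parameter can be eliminated by changing the variance estimator. Subject to the threshold in Theorem 3, it can also be eliminated by changing the critical value. Neither method requires a consistent estimate of the long-run variance of the time effects.

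### 5.2 Further Discussion

Theorem 3 leaves open the cases with $K<K_0$ and $t_{K,\alpha/2}^2\le K<\max(16,4z_{\alpha/2}^2)$, and we have not computed $K_0$. The tests need $V$ to be nonsingular. Like CV's Theorem 2, they therefore do not cover i.i.d. scores or Menzel's product example. We have not treated endogenous attrition or studied finite sample performance.

## Appendix

A dot in a subscript denotes an average over that index. We write $\|\cdot\|_2$ for the root mean square norm, and $H$ for a fixed function in $L^2(F)$. Weights may depend on $(N,T)$.

Let $U_{it}$ be any of $v_{it}-a_i$, $e_{it}$ and $x_{it}x_{it}'-{\rm E}(x_{it}x_{it}'\mid\alpha_i)$. By Assumption 1(i)–(ii) and the mean ergodic theorem, $\max_{n\le T}\|\sum_{t\le n}U_{it}\|_2\le T\delta_T$ for some $\delta_T\to0$. Summation by parts gives, for nonrandom $f$,
$$\Big\|T^{-1}\sum_tf(r_t)d_{it}U_{it}\Big\|_2\le(2J+1)\,\delta_T\|f\|_V.\tag{A.1}$$

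**Lemma 1.** *Let $\psi_{it}^\lambda=\psi_i^\lambda(r_t)$ be nonrandom, with $\max_i\|\psi_i^\lambda\|_V\le H(\lambda)$. Let $\bar\psi^\lambda$ be its mean over the observed cells, and put $w_{it}^\lambda=d_{it}(\psi_{it}^\lambda-\bar\psi^\lambda)$. Then, in the norm of $L^2(F)$,*
$$\sqrt L\,\hat v[\psi^\lambda_{it}]=\frac{\sqrt L}N\sum_iw_{i\cdot}^\lambda a_i+\frac{\sqrt L}T\sum_tw_{\cdot t}^\lambda g_t+o_p(1).$$
*Moreover $\hat Q\overset p\to\bar pQ$, and $\sqrt L\hat Q(\hat\beta-\beta)$ has the same expansion with $w_{it}=d_{it}$.*

*Proof.* Given $\{\gamma_t\}$, the rows of $(e_{it})$ are independent and have mean zero. By (A.1) and $L\le N$,
$$\Big\|\frac{\sqrt L}{NT}\sum_{i,t}w_{it}^\lambda e_{it}\Big\|_2\le C\delta_TH(\lambda).$$
Splitting $x_{it}x_{it}'-Q$ at its conditional mean given $\alpha_i$ gives
$$\Big\|\frac1{NT}\sum_{i,t}w_{it}^\lambda(x_{it}x_{it}'-Q)\Big\|_2\le C(\delta_T+N^{-1/2})H(\lambda).$$
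The same bounds with $w=d$ prove the last sentence of the lemma. Chebyshev's inequality, Assumption 1(iii) and summation by parts then give $\sqrt L(\hat\beta-\beta)=O_p(1)$. Since $\sum\hat v_{it}=0$ and $\sum w_{it}^\lambda=0$,
$$\hat v[\psi_{it}^\lambda]=\frac1{NT}\sum_{i,t}w_{it}^\lambda v_{it}-\frac1{NT}\sum_{i,t}w_{it}^\lambda(x_{it}x_{it}'-Q)(\hat\beta-\beta).$$
Squaring the two bounds and integrating over $\lambda$ finishes the proof. ∎

**Lemma 2.** *Let $m^\lambda_{NT}$ and $c_i^\lambda$ be nonrandom.*

*(a) If $\|m^\lambda_{NT}\|_V\le H(\lambda)$ and $m^\lambda_{NT}\to m^\lambda$ in $L^1[0,1]$ for each $\lambda$, then $T^{-1/2}\sum_tm^\lambda_{NT}(r_t)g_t\Rightarrow\Lambda_g\int m^\lambda dW_k$ in $L^2(F)$.*

*(b) If $|c_i^\lambda|\le H(\lambda)$ and $N^{-1}\sum_ic_i^\lambda c_i^{\lambda'}\to C(\lambda,\lambda')$, then $N^{-1/2}\sum_ic_i^\lambda a_i$ converges weakly in $L^2(F)$ to a centered Gaussian element with covariance $C(\lambda,\lambda'){\rm E}a_ia_i'$.*

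*Proof.* (a) By Skorokhod's representation, suppose the partial sum process converges uniformly to $\Lambda_gW_k$ almost surely. Replace both paths by a smooth path that is within $\epsilon$ of them. By summation and integration by parts, this changes the sum and the integral by at most $2\epsilon H(\lambda)$. For a smooth path, $L^1$ convergence and the variation bound give convergence of the sum to the integral. Hence the sum converges for every $\lambda$. Dominated convergence gives convergence in $L^2(F)$.

(b) The Lindeberg theorem applies to the inner product with any fixed element of $L^2(F)$. By dominated convergence, the variances of these inner products and the expected squared norm converge to those of the limit. The expected squared norm outside the first $n$ coordinates of an orthonormal basis therefore has a limit that vanishes as $n\to\infty$. This gives tightness. ∎

The sums in (a) and (b) are independent, so they converge jointly. Adding an atom to $F$ lets us include the expansion of $\hat\beta$ in the joint limit.

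***Proof of Theorem 1***: We have $L\hat\Omega_{\rm DK}=L\int\hat v[\phi_\lambda(r_t)]\hat v[\phi_\lambda(r_t)]'F(d\lambda)$. Apply Lemma 1 with $\psi_i^\lambda=\phi_\lambda$. Then $w_{i\cdot}^\lambda=\int\tilde\phi_\lambda d_i+o(1)$ uniformly in $i$. The column weights are the values at $r_t$ of $(\phi_\lambda-\bar\psi^\lambda)N^{-1}\sum_id_i$. This function has $V$-norm at most $C\|\phi_\lambda\|_V$ and converges to $\tilde\phi_\lambda p$. By Assumption 2 and Lemma 2,
$$\sqrt L\big(\hat Q(\hat\beta-\beta),\ \hat v[\phi_\lambda(r_t)]\big)\Rightarrow\big(X(1),\ X(\tilde\phi_\lambda)\big).$$
The limits of $\hat\beta$ and $\hat\Omega_{\rm DK}$ follow by continuous mapping.

Next, put $c_i^\lambda=T^{-1}\sum_t\phi_\lambda(r_t)d_{it}$. By (A.1), ${\rm E}\|x_{it}\|^4<\infty$ and consistency of $\hat\beta$,
$$\frac1N\sum_i\int\Big\|T^{-1}\sum_t\phi_\lambda(r_t)\hat v_{it}-c_i^\lambda a_i\Big\|^2F(d\lambda)\overset p\to0.$$
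Hence $N\hat\Omega_{\rm NW}=N^{-1}\sum_ia_ia_i'\int(c_i^\lambda)^2F(d\lambda)+o_p(1)$. These weights are bounded and nonrandom, and their average tends to $\iint\omega\Gamma$. The weak law of large numbers gives the limit of $\hat\Omega_{\rm NW}$. The case $\omega=1$ gives that of $\hat\Omega_{\rm A}$. The argument is unchanged for the Bartlett bandwidth $[bT]$, because the lemmas allow weights that depend on $T$. ∎

***Proof of Theorem 2***: (i) For $\psi_{it}^\lambda=\phi_\lambda(r_t)+\phi_\lambda(i/N)$, the row and column weights in Lemma 1 are the demeaned values of $\phi_\lambda(i/N)$ and $\phi_\lambda(r_t)$. By Lemma 2, the limit is Gaussian with covariance $(A+G)\int\tilde\phi_\lambda\tilde\phi_{\lambda'}$ and is independent of $X(1)$. Since $\Omega=A+G$,
$$\big(\sqrt L\hat Q(\hat\beta-\beta),\ L\hat\Omega_{\rm P}\big)\Rightarrow\big(\Omega^{1/2}W_k(1),\ \Omega^{1/2}P_k\Omega^{1/2}\big).$$
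The process $RQ^{-1}\Omega^{1/2}W_k$ has the law of $V^{1/2}W_q$, and $V^{1/2}$ cancels from the statistic.

(ii) For large $N$, a fraction at least $\bar p/3$ of the units are observed on an interval of length $\bar p/(2J)$. No nonzero $f\in\mathcal F$ is constant on an interval. By compactness, there is $\epsilon>0$ such that, for large $N,T$ and all $f\in\mathcal F$,
$$\frac1T\sum_tm_t(f)f(r_t)=\frac1{NT}\sum_{i,t}d_{it}\{f(r_t)-\bar f_i\}^2\ge\epsilon\|f\|_V^2.$$
Thus $f\mapsto m(f)$ is injective with a uniformly bounded inverse. Its range has dimension $K+1$, so (4.1) has solutions, and all solutions are uniformly bounded.

For $\hat\xi_j$, the row weights vanish and the column weights are $m_t(f_j)$. The latter have uniformly bounded variation. By Helly's theorem, every subsequence has a further subsequence along which they converge in $L^1$. By (4.1), the limits satisfy $\int m_jp=0$ and $\int m_jm_l=1\{j=l\}\int p^2$. By Lemma 2, the $\sqrt L\hat\xi_j$ converge to independent $N(0,G\int p^2)$ vectors that are independent of $X(1)$. This law does not depend on the subsequence.

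For $\hat\zeta_j$, we use the following consequence of summation by parts. If a bounded sequence $z_i$ has Cesàro limit $z$, then $N^{-1}\sum_i\phi(i/N)z_i\to z\int\phi$ for smooth $\phi$. Taking $z_i=d_i(r)$ shows that $\bar\psi$ and the column weights tend to zero. Taking $z_i=(\int d_i)^2$ shows that the $\sqrt L\hat\zeta_j$ converge to independent $N(0,A\iint\Gamma)$ vectors. They are independent of $X(1)$ and of the limits of the $\sqrt L\hat\xi_j$.

Therefore $KL\hat\Omega_{\rm U}$ converges to a Wishart matrix with $K$ degrees of freedom and scale $\Omega$, independent of $X(1)$. This gives Hotelling's distribution and proves (ii). Combining the limits of the $\hat\xi_j$ with that of $\hat\Omega_{\rm A}$ gives (4.2). ∎

***Proof of Theorem 3***: The notation in this proof is local to it, and primes denote derivatives. Put
$$m=K/2,\qquad c_0=z_{\alpha/2}^2/2,\qquad\kappa=t_{K,\alpha/2}^2/K.$$
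Exactness at $\rho=0$ and $\rho=1$ forces the endpoint values in (i). Define
$$c(y)=\tfrac12(1+y/m)\,{\rm cv}\big(y/(m+y)\big)^2.$$
Continuous functions ${\rm cv}$ with those endpoint values correspond to continuous $c>0$ on $[0,\infty)$ with $c(0)=c_0$ and $c(y)/y\to\kappa$.

For $\rho\in(0,1)$ let $s=\rho/(1-\rho)$. The limiting test rejects when $(1+s)Y_{1/2}>c(sY_m)$, where $Y_{1/2}$ and $Y_m$ are independent standard gamma variables with shapes $1/2$ and $m$. With $w(x,y)=x^{-1/2}y^{m-1}e^{y-x}$, exactness means
$$I(\rho):=\iint_{x>c(y)}e^{\rho x-y/\rho}\,w\,dx\,dy=\alpha\sqrt\pi\,\Gamma(m)\,\rho^m(1-\rho)^{-m-1/2},\qquad0<\rho<1.\tag{A.2}$$
Let $\mathcal J(x)=\sum_{l\ge0}x^l/(l!)^2$. Then $\mathcal J(x)\ge1$ for $x\ge0$. For $x<0$ it equals the Bessel function $J_0(2\sqrt{-x})$, so $\mathcal J(x)\ge-1$.

*Step 1: uniqueness.* Let $c$ and $\tilde c$ be exact, and put $D(y)=\int_{c(y)}^{\tilde c(y)}w(x,y)\,dx$. Subtract the two versions of (A.2) and use $e^{\rho x}=1+\int_0^\infty e^{-v/\rho}x\mathcal J'(xv)\,dv$. Uniqueness of Laplace transforms gives
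$$D(y)=-\int_0^y\int_{c(v)}^{\tilde c(v)}x\,\mathcal J'(x(y-v))\,w(x,v)\,dx\,dv.$$
Hence $|D(y)|\le C\int_0^y|D|$ on bounded intervals. Gronwall's inequality gives $D=0$, which proves (i).

*Step 2: nonexistence.* Suppose $\kappa>1$ and $c$ is exact. The integral $I$ converges absolutely and is holomorphic on
$$\big\{\rho\ne0:\ \operatorname{Re}\rho<1,\ \operatorname{Re}[\kappa(1-\rho)+1/\rho-1]>0\big\}.$$
This set contains the circle $|\rho|=\kappa^{-1/2}$, on which the last real part equals $\kappa-1$. Continue (A.2) around the circle. Since $I$ is single-valued, $m$ must be an integer. The right side of (A.2) is then holomorphic in the unit disc and vanishes at zero. By Cauchy's formula and Fubini's theorem, for every $x_0>0$,
$$0=\frac1{2\pi\mathrm i}\oint I(\rho)e^{-\rho x_0}\frac{d\rho}\rho=\iint_{x>c(y)}\mathcal J((x_0-x)y)\,w\,dx\,dy.$$
Because $\kappa>1$, the measure $w\,dx\,dy$ on $\{x>c(y)\}$ is finite. The last integral is at least the mass of $\{x\le x_0\}$ minus the mass of $\{x>x_0\}$, which is positive for large $x_0$. This contradiction proves (ii).

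*Step 3: a differential equation for $c$.* Let $p=(p_1,p_2,\dots)\in\ell^2$ and $p_0=0$, and let $e_j$ denote the coordinate vectors. Consider
$$\Lambda=1-p_1+\frac my-\frac{p_1}{2c},\qquad c(0)=c_0,\qquad p(0)=\frac{c_0}me_1,\tag{A.3}$$
$$c'=p_1,\qquad p_j'=\frac cy1\{j=1\}+p_1p_{j-1}-\Lambda p_j-p_{j+1}\quad(j\ge1).\tag{A.4}$$
This has the form $p'=(ce_1-mp)/y+\Phi(p,c)$, where $\Phi$ is Lipschitz on bounded sets on which $c$ is bounded away from zero. Equivalently,
$$p(y)=\int_0^1t^{m-1}\big\{c(ty)e_1+ty\,\Phi(p(ty),c(ty))\big\}dt,\qquad c(y)=c_0+\int_0^yp_1.$$
This map is a contraction on a short interval. There is thus a unique local solution, depending continuously on $c_0$. It extends as long as $\|p\|$, $c$ and $1/c$ stay bounded.

**Lemma 3.** *Suppose the solution exists on $[0,\infty)$, with $\inf c>0$, $p_1$ bounded, $\|p\|=O(1+y)$ and $c(y)/y\to B_\infty>0$. Then $B_\infty=\kappa$ and $c$ is exact.*

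*Proof.* Fix $\rho\in(0,1)$ and put
$$M=y^mc^{-1/2}e^{-(1-\rho)c-(1/\rho-1)y},\qquad\mathcal P=\sum_{j\ge1}(-\rho)^jp_j.$$
Then $M'/M=\Lambda+\rho p_1-1/\rho$. By (A.4), $\mathcal P'=p_1-\rho c/y-(\Lambda+\rho p_1-1/\rho)\mathcal P$. So $(M\mathcal P)'=M(c'-\rho c/y)$. Since $M\mathcal P$ vanishes at $0$ and at $\infty$, we get $\int_0^\infty M(c'-\rho c/y)\,dy=0$.

The acceptance probability is ${\rm E}\,\Psi(c(sY_m)/(1+s))$, where $\Psi$ is the distribution function of $Y_{1/2}$. Differentiation under the expectation shows that its derivative in $s$ is a multiple of the integral above. The probability is therefore constant. Letting $s\to0$ shows that it equals $1-\alpha$. Letting $s\to\infty$ gives $P(Y_{1/2}\le B_\infty Y_m)=1-\alpha$, so $B_\infty=\kappa$. ∎

*Step 4: a change of variables.* To prove global existence we compare $p$ with a geometric sequence $Br^{j-1}$. Define $u\in[0,1)$ and $B>0$ along the solution, starting from $(u,B)=(0,c_0/m)$, by
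$$y=\frac{un}{\sigma(1+r)},\qquad c=\frac{Bn}{\sigma(1+r)},\qquad\text{where }\ \sigma=1-u,\quad r=uB,\quad n=m-\frac u2.\tag{A.5}$$
Put
$$\tau=\frac r{1+r},\quad\theta=\frac{u\sigma}{2n},\quad\Delta=1-\theta-2\tau\sigma,\quad\mu=\frac ny,\quad\nu=B\sigma,\quad\eta=\frac{p_1}B-1.$$
Then $c/y=(1-B+\mu+r)B$, $rc/y=B^2$ and $\mu-\nu=\sigma/u$.

Let $\chi=yu'/(u\sigma)$ and $\psi=yB'/B$. Logarithmic differentiation of (A.5) gives
$$1=(1-\theta)\chi-\tau(\psi+\sigma\chi),\qquad u(1+\eta)=1+\psi-\sigma\chi.$$
This system has determinant $\Delta$, so (A.5) is locally invertible for $u>0$ while $\Delta>0$. At $u=0$ its Jacobian is $m^2$. Solving the system gives
$$\chi=1+\frac{\theta+\tau\sigma+\tau u\eta}\Delta,\qquad\psi=\sigma(\chi-1)+u\eta,\qquad yr'=r\,\frac{\sigma(1+\theta)+u\eta(1-\theta)}\Delta.\tag{A.6}$$
If $|\eta|\le\sigma$ then $\chi\ge1$, so $u$ is increasing. We also have
$$\frac{d\log B}{du}=\frac1\chi\Big(\frac{\chi-1}u+\frac\eta\sigma\Big),\qquad\frac{y(B\sigma)'}{B\sigma}=\psi-u\chi.\tag{A.7}$$

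Define $q_0=p_1-B$ and $q_j=p_{j+1}-rp_j$ for $j\ge1$, so that $q(0)=0$. Use the Hilbert norm $\|q\|^2=2q_0^2+\sum_{j\ge1}q_j^2$, and identify $p$ with $(0,p_1,p_2,\dots)$. For $r<1$,
$$\|p\|\le\frac{|p_1|}{\sqrt{1-r^2}}+\frac{\|q\|}{1-r}.\tag{A.8}$$
Define operators by
$$Sq=(0,2q_0,q_1,q_2,\dots),\qquad Uq=(q_1,q_2,\dots),\qquad\Pi q=q_0e_0,$$
$$\mathcal L_a=aS-U+\nu\Pi-(1-a+\mu)I.$$
Since $\Lambda=1-p_1+\mu-q_0/(2c)$, substitution in (A.4) gives
$$q'=\mathcal L_{p_1}q+\frac u{2y}(\eta q+\Pi q)-q_0^2e_1-B'e_0-r'p.\tag{A.9}$$
Both $\langle Sq,q\rangle$ and $\langle Uq,q\rangle$ equal $2q_0q_1+\sum_{j\ge1}q_jq_{j+1}$, whose absolute value is at most $\|q\|^2$. Therefore
$$\langle\mathcal L_aq,q\rangle\le\{2(a-1)_+-\sigma/u\}\|q\|^2.\tag{A.10}$$

*Step 5: proof of (iii).* Here $m\ge8$ and $B(0)\le1/4$. Let $h=\|q\|/(B\sigma)$, and work on the maximal interval on which $B<1/2$ and $h<0.4$. On that interval
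$$|\eta|\le0.29\sigma,\quad\theta\le0.0167,\quad\tau\sigma\le\frac{u\sigma}{2+u}\le0.1011,\quad\Delta\ge0.78,\quad1\le\chi\le1.2,\quad\psi\ge-0.08.$$
Also $p_1<1$ and $D:=y\sigma/u=n/(1+r)\ge5$. The five terms of (A.9) contribute to $y\langle q,q'\rangle$ as follows.

1. The first gives at most $-D\|q\|^2$, by (A.10).
2. The second gives at most $\frac12u(1+|\eta|)\|q\|^2\le\frac12\|q\|^2$.
3. The third gives at most $\frac12y\|q\|^3=\frac12Drh\|q\|^2\le0.1D\|q\|^2$.
4. The fourth gives $-2B\psi q_0$. The part of $\psi$ proportional to $\eta$ makes a nonpositive contribution. The rest is at most $2B|q_0|\sigma(\theta+\tau\sigma)/\Delta\le0.22B\sigma\cdot\sqrt2|q_0|$.
5. By (A.6) and (A.8), $|yr'|\le0.84u\sigma$ and $\|p\|\le1.155B(1+\sigma)$. Since $u(1+\sigma)\le1$, the fifth gives at most $0.975B\sigma(\sum_{j\ge1}q_j^2)^{1/2}$.

Because $0.22^2+0.975^2<1$, we obtain $y\|q\|'\le-4\|q\|+B\sigma$ wherever $q\ne0$. By (A.7), $yh'\le1-2.72h$. As $h(0)=0$, it follows that $h\le0.37$.

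By (A.6) and (A.7), the total variation of $\log B$ is at most
$$\int_0^1\Big(\frac{\sigma/15+\sigma/2+0.145u\sigma}{0.78}+0.29\Big)du<0.69<\log2.$$
So $B$ stays bounded away from $0$ and from $1/2$.

Neither defining inequality can therefore fail. By (A.5) and (A.8), the solution cannot blow up on a bounded interval, so it is global. As $y\to\infty$ we have $u\to1$, and $c/y=B/u$ has a positive limit. Lemma 3 now proves (iii).

*Step 6: an estimate that holds up to the threshold.* As $r\to1$ the norm of $p$ diverges, so Step 5 no longer applies. The first differences of $p$ stay bounded in norm, and we use a norm adapted to them. From now on $C$ denotes absolute constants and $m$ is larger than an absolute constant.

Suppose $B<1+\sigma/8$, and put $d=1-r$. Then $d\ge7\sigma/8$, $\nu\le2d$, $|1-B|\le d$ and $\Delta\ge0.4$. Let $\mathcal M=BS-U+\nu\Pi$. Given a sequence $q$, put $w_0=0$ and
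$$w_j=B(Sq)_j-\nu q_j+q_{j+1},\qquad z_j=w_j-w_{j-1}\qquad(j\ge1).$$
Define
$$\|q\|_*^2=\|\mathcal Mq\|^2+\sum_{j\ge1}z_j^2+d^2\|q\|^2.$$
We claim that
$$C^{-1}\|q\|_*\le\|(I-S)q\|+d\|q\|\le C\|q\|_*,\tag{A.11}$$
$$y\langle\mathcal L_Bq,q\rangle_*\le-\tfrac m4\|q\|_*^2.\tag{A.12}$$

To prove (A.11), note that replacing $(B,\nu)$ by $(1,0)$ changes $\mathcal Mq$ and $z$ by at most $Cd\|q\|$ in norm. After this replacement, let $g=\mathcal Mq$ and $\delta=(I-S)q$. Then
$$g_0=-2\delta_0-\delta_1,\quad g_j=-\delta_j-\delta_{j+1}\ (j\ge1),\quad z_1=4\delta_0+\delta_1+\delta_2,\quad z_j=\delta_{j-1}+\delta_{j+1}\ (j\ge2).$$
Conversely, $4\delta_0=z_1+g_1$, $\delta_1=-g_0-2\delta_0$, and $-2\delta_j=g_{j-1}+g_j+z_j$ for $j\ge2$. These identities prove (A.11).

To prove (A.12), note that $\mathcal M$ commutes with $\mathcal L_B$. So (A.10) applies to the first and third terms of $\|q\|_*^2$. For the second term, hold $B$ and $\nu$ fixed and let $\dot q=\mathcal Mq$. Direct substitution gives $\dot w_j=Bw_{j-1}-w_{j+1}$ for $j\ge1$. Hence $\dot z_1=-z_1-z_2$ and $\dot z_j=Bz_{j-1}-z_{j+1}$ for $j\ge2$, so
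$$\sum_jz_j\dot z_j=-z_1^2-(1-B)\sum_jz_jz_{j+1}.$$
After subtracting $(1-B+\mu)\sum z_j^2$, the second term also obeys the bound in (A.10). Finally, $y\{2(B-1)_+-\sigma/u\}\le-\frac34n/(1+r)\le-m/4$. This proves (A.12).

Now suppose $\kappa\le1$, so that $B(0)=c_0/m<\kappa\le1$. Let $h=\|q\|_*/(B\sigma)$, and let $[0,y^*)$ be the maximal interval on which
$$B<1+\sigma/8\qquad\text{and}\qquad h<m^{-1/2}.$$
On this interval (A.11) gives $|\eta|\le C\sigma/\sqrt m\le\sigma$ and $\|q\|\le CB$. By (A.6), $|\psi|+|yr'|\le C\sigma$. In (A.9) write $\mathcal L_{p_1}=\mathcal L_B+q_0(I+S)$. By (A.11), $S$ and $\Pi$ have operator norm at most $C$ for $\|\cdot\|_*$, and $\|e_0\|_*+\|e_1\|_*\le C$. The remaining terms are bounded as follows.

1. Since $y\sigma\le m$, we have $y|q_0|\le C\sqrt m$. After multiplication by $y$, the terms $q_0(I+S)q$, $q_0^2e_1$ and $\frac u{2y}(\eta q+\Pi q)$ have norm at most $C\sqrt m\|q\|_*$.
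2. Since $p_{j+1}-p_j=q_j-dp_j$, (A.8) and (A.11) give $\|p\|_*\le C(|p_1|+\|q\|)\le CB$. Hence $y\|B'e_0+r'p\|_*\le CB\sigma$.
3. The norm itself depends on $y$ through $(B,\nu,d)$, whose derivatives are at most $C\sigma/y$ in absolute value. This adds at most $C\sigma\|q\|\le C\|q\|_*$ to $y(\|q\|_*)'$.

Together with (A.7) and (A.12), these bounds give
$$yh'\le-(m/4-C\sqrt m)h+C.$$
Since $h(0)=0$, we get $h\le C/m$, and so $|\eta|\le C\sigma/m$. As $0\le\chi-1\le Cu$, (A.7) yields
$$-\frac Cm\le\frac{d\log B}{du}\le C\qquad\text{on }[0,y^*).\tag{A.13}$$
In particular, if $y^*<\infty$, the solution extends past $y^*$, and $B=1+\sigma/8$ at $y^*$.

*Step 7: proof of (iv).* For fixed $m$, $\kappa$ is a continuous, strictly increasing function of $c_0$. Let $c^*$ be the value at which $\kappa=1$. Call $c_0\in(0,c^*]$ *good* if $y^*=\infty$. For good $c_0$, (A.5), (A.8) and (A.13) verify the hypotheses of Lemma 3. Thus $c$ is exact and $B\to\kappa$. It remains to show that every $c_0\in(0,c^*]$ is good.

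Small values of $c_0$ are good, because (A.13) gives $B\le e^Cc_0/m<1$.

The good set is closed in $(0,c^*]$. For good $c_0$, the lower bound in (A.13) gives $B\le\kappa e^{C\sigma/m}\le1+\sigma/16$ for all $y$. By continuous dependence, a limit of good values cannot reach $B=1+\sigma/8$ at a finite $y^*$.

The good set is open in $(0,c^*)$. If $c_0$ is good and $\kappa<1$, choose $y_1$ with $B(y_1)e^{C\sigma(y_1)}<1$. Nearby initial values have $y^*>y_1$ and satisfy the same inequality. The upper bound in (A.13) then keeps $B<1$ beyond $y_1$, so they are good.

By connectedness all of $(0,c^*)$ is good, and by closedness so is $c^*$. An exact function therefore exists whenever $\kappa\le1$. Together with (ii), this proves (iv). ∎
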